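\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nT}{\lfloor nT\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Crinkled L\'evy Processes]{All High-Dimensional Limits of Random Walks:\\ The Crinkled L\'evy Processes}
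\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crinkled L\'evy process is a L\'evy process in $\ell^2\times\R$ with nondecreasing second component, viewed in the metric $(\|x-y\|^2+|v-w|)^{1/2}$. We show that the closed ranges of these processes are exactly the Gromov--Hausdorff limits of $d$-dimensional random walks with $n$ independent identically distributed steps, as $d,n\to\infty$. Nothing is assumed about the law of the steps. We give a necessary and sufficient condition for convergence, up to isometry, of the time-parametrised walk to each limit. If the second component is nonzero, the same condition is equivalent to Gromov--Hausdorff convergence of the paths for all time horizons. We also determine the exact domains of attraction of the Wiener spiral and of the crinkled subordinators.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\ell^2$ is the real Hilbert space of square-summable sequences, with norm $\|\cdot\|$, inner product $\langle\cdot,\cdot\rangle$ and standard basis $(e_k)_{k\in\N}$. We regard $\R^d$ as the span of $e_1,\ldots,e_d$. For each $d$, let $X_1^{(d)},X_2^{(d)},\ldots$ be independent copies of a random vector $X^{(d)}$ in $\R^d$, and let $n=n(d)$ be integers tending to infinity. Put
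\[
S_k^{(d)}:=X_1^{(d)}+\cdots+X_k^{(d)},\qquad W^{(d)}(t):=S^{(d)}_{\lfloor nt\rfloor},\qquad \cM_k^{(d)}:=\{S_0^{(d)},\ldots,S_k^{(d)}\},
\]
with $S_0^{(d)}:=0$. The law of $X^{(d)}$ may depend on $d$ in any way, so normalising constants are absorbed into it. Which shapes can the metric space $\cM^{(d)}_{\nT}$ take as $d\to\infty$, and for which steps does each shape arise?

Two shapes are known. Kabluchko and Marynych \cite{KM} considered centred, square-integrable steps with uncorrelated, individually negligible coordinates. Under a uniform integrability condition they obtained the Wiener spiral, that is, an interval with the metric $\sqrt{|t-s|}$. Kabluchko, Marynych and Raschel \cite{KMR} considered heavy-tailed, asymptotically orthogonal steps with negligible drift. They obtained the range of a crinkled subordinator, which is isometric to the closed range of a drift-free subordinator with the same metric. Later work treats bridges \cite{Jin1}, $\ell_p$-norms \cite{Jin2,JM}, and multiple and set-indexed sums \cite{JMM}. All these results give sufficient conditions, and for random walks in the Euclidean norm they lead to the same two limits.

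We remove the hypotheses of \cite{KM,KMR} and identify all limits (Theorem~\ref{thm:all}). A general limit consists of an ordinary L\'evy process in $\ell^2$ and an orthogonal crinkled part, and the two may jump together. Theorem~\ref{thm:levy} characterises convergence to each limit. Theorems~\ref{thm:GH} and~\ref{thm:sub} give converses in the Gromov--Hausdorff topology, where the time and order of the points are forgotten. The case that these converses leave open is described in Remark~\ref{rem:open}.

Several ideas have precedents. Splitting a squared norm into diagonal terms and a martingale is the method of \cite{KM}. The form of the limits resembles the Dovbysh--Sudakov representation of exchangeable Gram matrices \cite{Pan}. Ordering eigenvalues and recording the escaping mass as an extra parameter is familiar from Olshanski and Vershik \cite{OV}. For a single high-dimensional vector, Gaussian projections and conditions on norms and inner products were studied by Diaconis and Freedman \cite{DF}, and their necessity by D\"umbgen and Del Conte-Zerial \cite{DZ}.

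\section{Assumptions, definitions and main results}

\subsection{Assumptions}
Let $\tau(x):=x/\max(1,\|x\|)$ and
\[
b_d:=n\E\,\tau(X^{(d)}),\qquad C_d:=n\E\big[\tau(X^{(d)})\otimes\tau(X^{(d)})\big],\qquad A_d:=C_d+b_d\otimes b_d .
\]
For an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. For positive semidefinite $k\times k$ matrices $c$ and $G$, put
\[
F_c(G):=\sum_{I\subset\{1,\ldots,k\}}(-1)^{|I|}\exp\Big(-\frac12\sum_{i,j\in I}c_{ij}G_{ij}\Big),\qquad
\Phi_d(c):=n^k\,\E F_c\Big(\big(\langle X_i^{(d)},X_j^{(d)}\rangle\big)_{i,j\le k}\Big).
\]
For $k=1$ this is $\Phi_d(c)=n\E(1-e^{-c\|X^{(d)}\|^2/2})$. The following conditions will be used. None of them is a standing assumption.
\begin{enumerate}
\item[(T)] $\kappa:=\sup_d\tr A_d<\infty$ and $\lim_{K\to\infty}\sup_d n\PP\{\|X^{(d)}\|>K\}=0$.
\item[(L)] For all $k$ and $c$, a finite limit $\Phi(c):=\lim_d\Phi_d(c)$ exists. For $k=1$, $\Phi(c)\to0$ as $c\downarrow0$.
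\item[(H)] $\lim_{m\to\infty}\limsup_{d\to\infty}\inf_P n\E\big(\|X^{(d)}-PX^{(d)}\|^2\wedge1\big)>0$, where $P$ runs over the orthogonal projections of rank at most $m$.
\end{enumerate}
Condition (L) is a rotation-invariant analogue of the hypothesis of L\'evy's continuity theorem. Condition (H) says that the steps cannot be confined to subspaces of bounded dimension.

\subsection{The crinkled L\'evy process}
Equip $\X:=\ell^2\times\R$ with the metric
\[
\varrho\big((x,v),(y,w)\big):=\big(\|x-y\|^2+|v-w|\big)^{1/2},
\]
and identify $\ell^2$ with $\ell^2\times\{0\}$. The map $\iota(x,v):=x\oplus\ind_{[0,v]}$ embeds $\X$ isometrically into the Hilbert space $\ell^2\oplus L^2(\R)$. Here $\ind_{[0,v]}$ means $-\ind_{[v,0]}$ if $v<0$.

\begin{definition}
A \emph{crinkled L\'evy process} is a c\`adl\`ag L\'evy process $Z=(L,V)$ in $\X$ with $V$ nondecreasing. Its \emph{range} $\cR_Z(T)$ is the closure of $Z([0,T])$, a compact metric space under $\varrho$.
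\end{definition}

For $L\equiv0$ and $V(t)=t$ the range is the Wiener spiral. For $L\equiv0$ and $V$ drift-free it is the limit found in \cite{KMR}.

Let $H_L$ be the closed linear span of the support of $L(1)$. It a.s.\ contains the whole path of $L$. We call $Z$ and $Z'=(L',V')$ \emph{equivalent} if $(OL',V')$ has the law of $Z$ for some linear isometry $O$ of $H_{L'}$ onto $H_L$. With independent copies $(L^i,V^i)$ of $Z$, define
\begin{equation}\label{eq:PhiZ}
G_{ij}(t):=\langle L^i(t),L^j(t)\rangle+\ind_{\{i=j\}}V^i(t),\qquad
\Phi_Z(c):=\lim_{t\downarrow0}t^{-k}\,\E F_c\big((G_{ij}(t))_{i,j\le k}\big).
\end{equation}
The existence of this limit is shown in Section~\ref{sec:criteria}.

\subsection{Main results}
We write $W^{(d)}\leadsto Z$ for convergence in distribution in the Skorokhod sense up to isometry; see Section~\ref{sec:conv}. It implies that, in the Gromov--Hausdorff space,
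\begin{equation}\label{eq:GH}
\cM^{(d)}_{\nT}\Longrightarrow\cR_Z(T),\qquad d\to\infty,
\end{equation}
for every $T>0$.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item[(i)] Condition {\rm(T)} is equivalent to tightness of the random variables $\|S_n^{(d)}\|$. It is also equivalent to tightness of the spaces $\cM^{(d)}_{\nT}$ for one, or for every, $T>0$.
\item[(ii)] Under {\rm(T)}, every subsequence has a further subsequence along which $W^{(d)}\leadsto Z$ for some crinkled L\'evy process $Z$.
\item[(iii)] For every crinkled L\'evy process $Z$ and every sequence $n(d)\to\infty$, there are steps $X^{(d)}$ in $\R^d$ with $W^{(d)}\leadsto Z$.
\end{enumerate}
Thus the possible limits in distribution of $\cM^{(d)}_{\nT}$ are exactly the spaces $\cR_Z(T)$.
\end{theorem}

\begin{theorem}\label{thm:levy}
Condition {\rm(L)} holds if and only if $W^{(d)}\leadsto Z$ for some crinkled L\'evy process $Z$. In this case $\Phi=\Phi_Z$, and $\Phi$ determines $Z$ up to equivalence.
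\end{theorem}

\begin{theorem}\label{thm:GH}
\begin{enumerate}
\item[(i)] Let $V\not\equiv0$. Then \eqref{eq:GH} holds for every $T>0$ if and only if $\Phi_d\to\Phi_Z$ pointwise.
\item[(ii)] Under {\rm(H)}, the spaces $\cM^{(d)}_{\nT}$ converge in distribution for every $T>0$ if and only if {\rm(L)} holds.
\item[(iii)] Without any assumption, the graphs $\{(S_k^{(d)},k/n):0\le k\le nT\}\subset\X$ converge in distribution in the Gromov--Hausdorff space for every $T>0$ if and only if {\rm(L)} holds.
\end{enumerate}
\end{theorem}

For the limits of \cite{KM,KMR}, a single $T$ suffices and the criterion is simpler.

\begin{theorem}\label{thm:sub}
Let $Z=(0,V)$, where $V$ is a subordinator with drift $\beta\ge0$ and L\'evy measure $\nu$. Fix $T>0$. Then \eqref{eq:GH} holds if and only if, as $d\to\infty$,
\begin{enumerate}
\item[(A)] $n\E(1-e^{-s\|X^{(d)}\|^2})\to\beta s+\int(1-e^{-sx})\,\nu({\rm d}x)$ for all $s>0$;
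\item[(B)] $n^2\E\langle\tau(X_1^{(d)}),\tau(X_2^{(d)})\rangle^2\to0$;
\item[(C)] $n\|\E\,\tau(X^{(d)})\|\to0$.
\end{enumerate}
In this case $W^{(d)}\leadsto Z$.
\end{theorem}

The choice $\beta=1$, $\nu=0$ gives the exact domain of attraction of the Wiener spiral, and $\beta=0$ gives that of the crinkled subordinator.

\begin{cor}
The deterministic limits of $\cM^{(d)}_{\nT}$ are exactly the intervals $[0,T]$ with the distances $(\gamma^2|t-s|^2+\beta|t-s|)^{1/2}$, where $\beta,\gamma\ge0$ (a point if $\beta=\gamma=0$).
\end{cor}
\begin{proof}
If $\diam\cR_Z(T)$ is constant, then $V(T)$ and all $\langle u,L(T)\rangle$ are bounded and infinitely divisible, hence constant. So $Z$ is a linear function. Every such $Z$ occurs by Theorem~\ref{thm:all}(iii).
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether Theorem~\ref{thm:GH}(i) extends to all limits with $V\equiv0$. This is the question whether the laws of the ranges of an ordinary L\'evy process determine it up to isometry. Nor do we know whether one value of $T$ always suffices. Theorems~\ref{thm:all} and~\ref{thm:levy} have no such restrictions.
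\end{rem}

\subsection{Examples}
Both examples follow from Lemma~\ref{lem:suff} below and the classical finite-dimensional limit theorems.

\begin{example}[Arbitrary covariances]
Let $X^{(d)}=\xi^{(d)}/\sqrt n$, where $\E\xi^{(d)}=0$, $\E\|\xi^{(d)}\|^2=1$ and the $\|\xi^{(d)}\|^2$ are uniformly integrable. Suppose that the $j$-th largest eigenvalue of the covariance of $\xi^{(d)}$ tends to $\lambda_j$, for each $j$. In the eigenbasis, $C_d$ is dominated by this covariance, and $b_d\to0$. Lindeberg's theorem and the weak law of large numbers give the limit
\[
L(t)=\sum_j\sqrt{\lambda_j}\,B_j(t)e_j,\qquad V(t)=\Big(1-\sum_j\lambda_j\Big)t,
\]
with independent standard Brownian motions $B_j$. The result of \cite{KM} is the case $\lambda_1=0$.
\end{example}

\begin{example}[Heavy tails without orthogonality]
Let $R>0$ satisfy $\PP\{R^2>x\}\sim x^{-\alpha}$ with $\alpha\in(0,1)$. Let $\epsilon$ be a fair sign and $\Theta^{(d)}$ be uniform on the unit sphere of $\R^d\cap e_1^\perp$, all three being independent. For $r\in[0,1]$ put $X^{(d)}=n^{-1/(2\alpha)}R(\sqrt r\,\epsilon e_1+\sqrt{1-r}\,\Theta^{(d)})$. The limit is
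\[
L(t)=\sqrt r\sum_{t_k\le t}\epsilon_k\sqrt{y_k}\,e_1,\qquad V(t)=(1-r)\sum_{t_k\le t}y_k .
\]
Here $(t_k,y_k)$ is a Poisson process with intensity ${\rm d}t\,\alpha y^{-\alpha-1}{\rm d}y$, and the $\epsilon_k$ are independent fair signs. Only $r=0$ is covered by \cite{KMR}.
\end{example}

\subsection{Paths in $\X$ and their convergence}\label{sec:conv}
For c\`adl\`ag $f,g:[0,T]\to\X$, let
\[
\delta_T(f,g):=\inf_\lambda\Big(\sup_t|\lambda(t)-t|+\sup_{s,t}\big|\varrho\big(f(\lambda(s)),f(\lambda(t))\big)-\varrho\big(g(s),g(t)\big)\big|\Big),
\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,T]$. This pseudometric is continuous in the Skorokhod $J_1$-topology. The notation $W^{(d)}\leadsto Z$ means convergence in distribution with respect to $\delta_T$ for every $T>0$. It does not distinguish equivalent limits.

The Gromov--Hausdorff distance is half the least distortion of a correspondence \cite[Theorem~7.3.25]{BBI}. Hence the closed ranges of $f$ and $g$ are at distance at most $\delta_T(f,g)/2$, which gives \eqref{eq:GH}. Since $Z$ has no fixed discontinuities, $W^{(d)}\leadsto Z$ also implies that the Gram matrix of $k$ consecutive increments of the walk, each over $\lfloor nt\rfloor$ steps, converges in distribution to $(G_{ij}(t))_{i,j\le k}$.

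We shall use Skorokhod's theorem \cite[Theorem~16.14]{Kal}: if random walks in a fixed Euclidean space converge in distribution at time $1$, they converge in the $J_1$-topology to the corresponding L\'evy process.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}
We drop the superscript of $X^{(d)}$ and $S_k^{(d)}$. For an orthogonal projection $P$ with $Q:=I-P$, put
\[
Z_P^{(d)}(t):=\sum_{i\le nt}\big(PX_i,\|QX_i\|^2\big),\qquad
\Delta_P^{(d)}:=\max_{0\le j\le k\le nT}\Big|\,\|Q(S_k-S_j)\|^2-\sum_{j<i\le k}\|QX_i\|^2\Big| .
\]
By Pythagoras' theorem, $\delta_T(W^{(d)},Z_P^{(d)})\le(\Delta_P^{(d)})^{1/2}$.

\begin{prop}\label{prop:approx}
Assume {\rm(T)} and fix $T,\eps>0$. There is $\eta>0$ such that, for all $d$ and $P$, the inequality $\|QA_dQ\|\le\eta$ implies $\PP\{\Delta_P^{(d)}>\eps\}\le\eps$.
\end{prop}
\begin{proof}
Choose $K\ge1$ with $Tn\PP\{\|X\|>K\}\le\eps/2$ for all $d$. Outside an event of probability $\eps/2$ we may replace $QX_i$ by $QX_i\ind_{\{\|X_i\|\le K\}}$. Let $\mu$ and $\Sigma$ be the mean and covariance of this vector.

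We have $X\ind_{\{\|X\|\le K\}}=\gamma\,\tau(X)$, where $0\le\gamma\le K$ and $\gamma=1$ on $\{\|X\|\le1\}$. Therefore $n\Sigma\le K^2QC_dQ$, so that
\[
n\tr\Sigma\le K^2\kappa,\qquad n\|\Sigma\|_{\HS}\le K^2\sqrt{\kappa\eta}.
\]
For a unit vector $u$, the Cauchy--Schwarz inequality and $n\PP\{\|X\|>1\}\le\kappa$ give
\[
n|\langle u,\mu\rangle|\le\|Qb_d\|+Kn\E\big[|\langle Qu,\tau(X)\rangle|\ind_{\{\|X\|>1\}}\big]\le\sqrt\eta+K\sqrt{\kappa\eta}.
\]
By Lemma~\ref{lem:max} in the Appendix, the truncated maximum has expectation $O(\sqrt\eta)$ as $\eta\to0$, uniformly in $d$ and $P$. Markov's inequality finishes the proof.
\end{proof}

Let $P_m$ be the projection onto $\R^m$, let $Q_m:=I-P_m$, and put $V_m^{(d)}(t):=\sum_{i\le nt}\|Q_mX_i\|^2$.

\begin{lemma}\label{lem:suff}
Assume {\rm(T)} and $\lim_m\limsup_d\|Q_mA_dQ_m\|=0$. Suppose that $(P_mW^{(d)}(1),V_m^{(d)}(1))\Rightarrow Z_m(1)$ for each $m$, where the crinkled L\'evy processes $Z_m$ converge to $Z$ locally uniformly in probability. Then $W^{(d)}\leadsto Z$.
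\end{lemma}
\begin{proof}
Skorokhod's theorem gives $Z^{(d)}_{P_m}\Rightarrow Z_m$ in the $J_1$-topology. By Proposition~\ref{prop:approx},
\[
\lim_{m\to\infty}\limsup_{d\to\infty}\PP\{\delta_T(W^{(d)},Z^{(d)}_{P_m})>\eps\}=0 .
\]
Now apply \cite[Theorem~3.2]{Bil}.
\end{proof}

\medskip\noindent{\sc Proof of (i).}
For $K\ge1$ let $Y_i:=X_i\ind_{\{\|X_i\|\le K\}}$. Then
\begin{equation}\label{eq:second}
\E\Big\|\sum_{i\le N}Y_i\Big\|^2=N\E\|Y_1\|^2+N(N-1)\|\E Y_1\|^2,\qquad
\E\|Y_1-\tau(X_1)\|\le K\PP\{\|X\|>1\}.
\end{equation}
Under (T), this and $n\E\|Y_1\|^2\le K^2\kappa$ show that $\|S_n\|$ and $V_0^{(d)}(1)$ are tight. Tightness of $\cM^{(d)}_{\nT}$ will follow from (ii), whose proof uses only these two facts from the present part.

Conversely, suppose that $\max_{k\le N}\|S_k\|$ is tight, where $N=\nT$. This holds if the spaces $\cM^{(d)}_N$ are tight, because the diameter is continuous. It holds with $T=1$ if $\|S_n\|$ is tight, by the inequality $\PP\{\max_{k\le n}\|S_k\|>x\}\le c\,\PP\{\|S_n\|>x/c\}$ of Montgomery-Smith \cite{MS}, in which $c$ is universal.

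Then $\max_{k\le N}\|X_k\|$ is tight, which gives the second half of (T). Choose $K$ and $R$ such that the partial sums of $Y_1,\ldots,Y_N$ stay in the ball of radius $R$ with probability at least $31/32$, for all $d$. The Hoffmann-J\o rgensen inequality \cite[Proposition~6.8]{LT} then gives $\E\|\sum_{i\le N}Y_i\|^2\le32(K^2+R^2)$. By \eqref{eq:second}, $n\E\|Y_1\|^2$ and $n\|\E Y_1\|$ are bounded. Hence so are $\tr C_d=n\E(\|X\|^2\wedge1)$ and $\|b_d\|$.

\medskip\noindent{\sc Proof of (ii).}
Rotating $\R^d$, we may assume that $A_d$ is diagonal with nonincreasing entries. Then
\begin{equation}\label{eq:diag}
\|Q_mA_dQ_m\|\le\kappa/(m+1).
\end{equation}
For each $m$, the vectors $(P_mW^{(d)}(1),V_0^{(d)}(1),\ldots,V_m^{(d)}(1))$ are tight. Pass to a subsequence along which they converge in distribution for all $m$. The theorems of Skorokhod and Kolmogorov provide real processes $(L_j)_{j\ge1}$ and $(V_m)_{m\ge0}$ such that any finitely many of them form a L\'evy process, which is the $J_1$-limit of the corresponding processes $\langle e_j,W^{(d)}\rangle$ and $V_m^{(d)}$.

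The processes $V_m$ and $V_m-V_{m+1}$ are nondecreasing and start at $0$. Thus $V_m$ decreases, locally uniformly, to a nondecreasing process $V$.

Fix $T,\eps>0$. Let $m<m'$ be large. By \eqref{eq:diag} and Proposition~\ref{prop:approx}, with probability at least $1-2\eps$,
\[
\|(P_{m'}-P_m)W^{(d)}(t)\|^2=\|Q_mW^{(d)}(t)\|^2-\|Q_{m'}W^{(d)}(t)\|^2\le V_m^{(d)}(T)-V_{m'}^{(d)}(T)+2\eps
\]
for all $t\le T$. Letting $d\to\infty$ and then $m'\to\infty$ gives
\[
\PP\Big\{\sup_{t\le T}\sum_{j>m}L_j(t)^2\le V_m(T)-V(T)+2\eps\Big\}\ge1-2\eps .
\]
So the supremum tends to $0$ in probability as $m\to\infty$, and a.s.\ by monotonicity. Hence $L:=\sum_jL_je_j$ converges in $\ell^2$ locally uniformly, and $Z:=(L,V)$ is a crinkled L\'evy process. Lemma~\ref{lem:suff} with $Z_m=(P_mL,V_m)$ gives $W^{(d)}\leadsto Z$.

\medskip\noindent{\sc Proof of (iii).}
Let $m=\lfloor d/2\rfloor$. Let $\Theta_1,\Theta_2,\ldots$ be independent, uniform on $\{\pm e_j:m<j\le d\}$, and independent of $Z$. Put
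\[
X_i:=P_m\big(L(\tfrac in)-L(\tfrac{i-1}n)\big)+\big(V(\tfrac in)-V(\tfrac{i-1}n)\big)^{1/2}\Theta_i .
\]
The steps $Q_mX_i$ are symmetric and satisfy (T), because $n\E(1-e^{-sV(1/n)})\le-\log\E e^{-sV(1)}$. Their operator $A_d$ has norm $O(1/d)$. Proposition~\ref{prop:approx}, applied to these steps with $P=0$, shows that $\delta_T(W^{(d)},Z^{(d)}_{P_m})\to0$ in probability. Finally, $Z^{(d)}_{P_m}(t)=(P_mL,V)(\lfloor nt\rfloor/n)$ converges to $Z$ a.s.\ in the $J_1$-topology. \qed

\section{Proofs of the convergence criteria}\label{sec:criteria}

\noindent{\sc Proof of Theorem~\ref{thm:levy}.}
Given $c$, let $g_1,\ldots,g_k$ be centred jointly Gaussian vectors in $\R^d$ with $\E\langle g_i,x\rangle\langle g_j,y\rangle=c_{ij}\langle x,y\rangle$. Put
\[
\psi_d(u):=n\E(1-e^{\ii\langle u,X\rangle}),\qquad \Psi^{(d)}_j:=\psi_d(g_j).
\]
Let $G^{(d)}(t)$ be the Gram matrix of $k$ independent copies of $W^{(d)}(t)$. Integrating first over the Gaussian vectors, we find that $\Phi_d(c)=\E\prod_{j\le k}\Psi_j^{(d)}$ and that, for $I\subset\{1,\ldots,k\}$,
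\begin{equation}\label{eq:laplace}
\E\prod_{j\in I}\big(1-\Psi_j^{(d)}/n\big)^{\lfloor nt\rfloor}=\E\exp\Big(-\frac12\sum_{i,j\in I}c_{ij}G^{(d)}_{ij}(t)\Big).
\end{equation}
Taylor's formula on $\{\|X\|\le1\}$, and the bound $2+|y|\le(5+y^2)/2$ on its complement, give
\begin{equation}\label{eq:psi}
|\psi_d(u)+\ii\langle u,b_d\rangle|\le\tfrac12\langle u,C_du\rangle+\tfrac52\tr C_d .
\end{equation}
Under (T) we thus have $2|\Psi_j^{(d)}|\le\langle g_j,A_dg_j\rangle+1+5\kappa$. Since $\tr A_d\le\kappa$, Jensen's inequality yields
\begin{equation}\label{eq:exp}
\sup_d\E\exp\big(\theta|\Psi_j^{(d)}|\big)<\infty\quad\text{for some }\theta>0 .
\end{equation}

Suppose that $W^{(d)}\leadsto Z$. Then (T) holds by Theorem~\ref{thm:all}(i). Let $\Psi$ be a limit in distribution of $\Psi^{(d)}$ along a subsequence. The factors on the left of \eqref{eq:laplace} have modulus at most $1$, so
\begin{equation}\label{eq:limit}
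\E\exp\Big(-t\sum_{j\in I}\Psi_j\Big)=\E\exp\Big(-\frac12\sum_{i,j\in I}c_{ij}G_{ij}(t)\Big).
\end{equation}
Summing over $I$ with signs gives $\E F_c(G(t))=\E\prod_j(1-e^{-t\Psi_j})$. As $\operatorname{Re}\Psi_j\ge0$, dominated convergence shows that the limit in \eqref{eq:PhiZ} exists and equals $\E\prod_j\Psi_j$. By Theorem~\ref{thm:all}(iii), this proves existence for every $Z$. By \eqref{eq:exp}, $\Phi_d(c)\to\Phi_Z(c)$ along the subsequence, and hence along the whole sequence. For $k=1$ and $K\ge1$ we have $\Phi_d(c)\le cK^2\kappa/2+n\PP\{\|X\|>K\}$, which gives the rest of (L).

Conversely, assume (L). The case $k=1$ shows that $\tr C_d$ is bounded and gives the second half of (T). Taking $g_1$ standard and $g_2=-g_1$ shows that $\E|\psi_d(g_1)|^2$ is bounded. By \eqref{eq:psi}, so is $\E\langle g_1,b_d\rangle^2=\|b_d\|^2$. Thus (T) holds.

Since $\overline{\psi_d(u)}=\psi_d(-u)$, every mixed moment of the $\Psi_j^{(d)}$ and their conjugates is a value of $\Phi_d$: repeat or negate some of the $g_j$. By \eqref{eq:exp} and the method of moments, $\Psi^{(d)}$ converges in distribution, and the limit law is determined by $\Phi$. If $W^{(d)}\leadsto Z$ along a subsequence, \eqref{eq:limit} expresses the Laplace transform of $(G_{ij}(1))_{i,j\le k}$ in terms of $\Phi$, for every $k$. By Lemma~\ref{lem:gram} below, $\Phi$ determines $Z$ up to equivalence. Theorem~\ref{thm:all}(ii) now gives convergence of the whole sequence. \qed

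\medskip\noindent{\sc Proof of Theorem~\ref{thm:GH}.}
The ``if'' parts of (i) and (ii) follow from Theorem~\ref{thm:levy}.

If \eqref{eq:GH} holds for all $T$, then (T) holds, and every subsequential limit $Z'$ of $W^{(d)}$ has ranges with the same laws as those of $Z$. By Theorem~\ref{thm:rigid} below, $Z'$ is equivalent to $Z$. So $W^{(d)}\leadsto Z$, which proves (i).

For (ii), convergence again implies (T). By (H), there are $\gamma>0$ and $d_1<d_2<\cdots$ such that the infimum in (H) for $(m,d_m)$ is at least $\gamma$. Run the proof of Theorem~\ref{thm:all}(ii) along $(d_m)$. Since $1-e^{-x}\ge(x\wedge1)/2$, we get $\E e^{-V_m(1)}\le e^{-\gamma/2}$ for all $m$. Hence $V\not\equiv0$, and (i) applies.

For (iii), note that $W^{(d)}\leadsto(L,V)$ implies convergence of the graphs to the ranges of the process $(L(t),V(t)+t)$. Indeed, up to an error $1/n$, squared distances in the graph exceed those in the walk by $|t-s|$. The second component of this process is nonzero. If the graphs converge, their diameters are tight, so (T) holds. Theorem~\ref{thm:rigid} then shows that all subsequential limits $(L,V)$ are equivalent. \qed

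\medskip\noindent{\sc Proof of Theorem~\ref{thm:sub}.}
Conditions (B) and (C) say that $\|C_d\|_{\HS}\to0$ and $\|b_d\|\to0$. Condition (A) says that $V_0^{(d)}\Rightarrow V$ at one fixed time, or equivalently in the $J_1$-topology. Together they imply (T) and $\|A_d\|\to0$. Proposition~\ref{prop:approx} with $P=0$ gives $W^{(d)}\leadsto(0,V)$.

Conversely, assume \eqref{eq:GH}. Then (T) holds. It suffices to prove (A)--(C) along any subsequence constructed as in the proof of Theorem~\ref{thm:all}(ii). Denote its limit by $Z'=(L',V')$. The spaces $\cR_{Z'}(T)$ and $\cR_Z(T)$ have the same law, and $\varrho^2$ satisfies the triangle inequality on $\cR_Z(T)$. Applying it to $Z'(0)$, $Z'(T/2)$ and $Z'(T)$ gives
\[
\langle L'(T/2),L'(T)-L'(T/2)\rangle\le0\quad\text{a.s.}
\]
These two increments are independent and identically distributed. With positive probability both lie near any given point of their support. Hence the support is $\{0\}$ and $L'\equiv0$.

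Put $\xi:=\langle e_1,X\rangle$. The sum of $n$ copies of $\xi$ tends to $0$ in probability. By the degenerate convergence criterion \cite[Chapter~5]{Kal}, $n\E(\xi^2\wedge1)\to0$ and $n\E\,\xi\ind_{\{|\xi|\le1\}}\to0$. Moreover,
\[
|\langle e_1,\tau(X)\rangle|\le|\xi|\wedge1,\qquad
|\langle e_1,\tau(X)\rangle-\xi\ind_{\{|\xi|\le1\}}|\le2(|\xi|\wedge1)\ind_{\{\|X\|>1\}} .
\]
By the Cauchy--Schwarz inequality, $\|A_d\|=\langle e_1,A_de_1\rangle\to0$. This gives (C), and also (B) because $\|C_d\|_{\HS}^2\le\kappa\|A_d\|$. Finally, Proposition~\ref{prop:approx} with $P=0$ shows that $V_0^{(d)}(T)-(\diam\cM^{(d)}_{\nT})^2\to0$ in probability. Hence $V_0^{(d)}(T)\Rightarrow(\diam\cR_Z(T))^2=V(T)$, which is (A). \qed

\section{Properties of the crinkled L\'evy process}
The first lemma is a form of the known uniqueness in the Dovbysh--Sudakov representation. We include its short proof.

\begin{lemma}\label{lem:gram}
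The law of the array $(G_{ij}(1))_{i,j\in\N}$ determines $Z$ up to equivalence.
\end{lemma}
\begin{proof}
Suppose that $Z$ and $Z'$ give the same law. Choose realisations $(x_i,v_i)$ and $(x_i',v_i')$ of i.i.d.\ samples from $Z(1)$ and $Z'(1)$ that have the same array, lie in the supports of these laws, and have empirical measures converging to them. Let $z_i:=x_i\oplus\sqrt{v_i}\,e_i\in\ell^2\oplus\ell^2$, and define $z_i'$ likewise.

For each $(x,v)$ in the support of $Z(1)$, a subsequence of $(z_i)$ converges weakly to $x\oplus0$. Therefore $\bigcap_r\overline{\operatorname{span}}\{z_i:i\ge r\}=H_L\oplus0$. The linear isometry $z_i'\mapsto z_i$ thus restricts to an isometry $O$ of $H_{L'}$ onto $H_L$, and $x_i=Ox_i'$, $v_i=v_i'$. So $Z(1)$ has the law of $(OL'(1),V'(1))$.
\end{proof}

The next theorem recovers the process from its ranges, on which neither the time nor the starting point is marked.

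\begin{theorem}\label{thm:rigid}
Let $Z=(L,V)$ and $Z'=(L',V')$ be crinkled L\'evy processes with $V\not\equiv0$. Suppose that, for an unbounded set of $T$, the isometry classes of $\cR_Z(T)$ and $\cR_{Z'}(T)$ have the same law. Then $Z$ and $Z'$ are equivalent.
\end{theorem}
\begin{proof}
Extend both processes to $t\in\R$, with value $0$ at time $0$. Neither is identically zero. For a c\`adl\`ag path $\omega=(\ell,v):\R\to\X$, let $\Gamma_k(\omega)$ be the closure of $\omega([-k,k])$, let $\Gamma(\omega):=\bigcup_k\Gamma_k(\omega)$, and let $\theta_j\omega:=\omega(j+\cdot)-\omega(j)$. We shall find two typical paths with isometric ranges and read off the laws from them.

\medskip\noindent{\sc Step 1: Typical paths.}
Call $\omega$ \emph{typical for $Z$} if both $\omega$ and its reversal $t\mapsto-\omega((-t)-)$ have the following properties. The same definition is used for $Z'$.
\begin{enumerate}
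\item[(P1)] The path is continuous at the integers, $\ell$ takes values in $H_L$, and $v$ is nondecreasing. If $V\equiv0$ then $v\equiv0$. Otherwise $v(t)\to\pm\infty$ as $t\to\pm\infty$.
\item[(P2)] For every $r>0$ and every open $B$ with $\PP\{Z(1)\in B\}>0$, infinitely many $k\in\N$ satisfy $\varrho(\omega(k),0)>r$ and $\omega(k+1)-\omega(k)\in B$.
\item[(P3)] If $V(t)=\beta t$ with $\beta>0$, then $v(t)=\beta t$, and the empirical law of $\ell((a+1)/\beta)-\ell(a/\beta)$ over $a\in[0,r]$ converges to the law of $L(1/\beta)$ as $r\to\infty$.
\item[(P4)] Let $\eps>0$ be rational and suppose that jumps of $V$ larger than $\eps$ occur at a rate $q>0$. Then $v$ has such jumps at times $0<\sigma_1<\sigma_2<\cdots$. Let $\Lambda_k$ be the closure of $\omega([\sigma_k,\sigma_{k+1}))$ and let $\Xi_k:=(\diam\Lambda_k,\Lambda_{k+1}-\Lambda_k)$, where $A-B:=\{a-b:a\in A,\,b\in B\}$. The empirical measures of $(\Xi_k)$ converge to the law $\Pi$ of $\Xi_1$ under $Z$.
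\end{enumerate}
Almost every path is typical. Indeed, reversal preserves the law. Property (P2) follows from the conditional Borel--Cantelli lemma, since a nonzero random walk is a.s.\ unbounded. Properties (P3) and (P4) follow from the ergodic theorem; note that $(\Xi_k)$ is stationary and $1$-dependent.

\medskip\noindent{\sc Step 2: An isometry between typical ranges.}
We claim that there are typical paths $\omega$ for $Z$ and $\omega'$ for $Z'$, and a distance-preserving map $J:\Gamma(\omega')\to\Gamma(\omega)$, which is onto if $V'\not\equiv0$.

Choose $\eta>0$ with $p:=\PP\{V(1)\ge\eta\}>0$. Let $N_i$ be the largest size of a $\sqrt\eta$-separated set in the closure of $Z'([i,i+1])$. Consider the successive times at which $Z'$ has moved more than $\sqrt\eta/3$ from its position at the previous such time. They form a renewal process, whence $\E N_0<\infty$. By inner regularity, the Skorokhod space contains compact sets $\mathcal G$ and $\mathcal G'$ of typical paths such that
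\[
\PP\{Z\notin\mathcal G\}<p/2,\qquad \E\big[N_0\ind_{\{Z'\notin\mathcal G'\}}\big]<p/4 .
\]

For $T$ in the given set, couple $Z$ and $Z'$ so that their ranges on $[0,T]$ are a.s.\ isometric. Let $D$ be the set of integers $j\in[\sqrt T,T-\sqrt T]$ with $\theta_jZ\in\mathcal G$ and $V(j+1)-V(j)\ge\eta$. The points $Z(j)$, $j\in D$, are $\sqrt\eta$-separated. Call an integer $i\in[0,T]$ \emph{bad} if $i\notin[\sqrt T,T-\sqrt T]$ or $\theta_iZ'\notin\mathcal G'$. Then
\[
\E|D|\ge pT/2-O(\sqrt T),\qquad \E\sum_{i\text{ bad}}N_i\le pT/4+O(\sqrt T).
\]
So, for large $T$, there is a realisation in which some $Z(j)$ with $j\in D$ corresponds to a point of the closure of $Z'([i,i+1])$ with $i$ not bad. Fix it, and put $\omega_T:=\theta_jZ\in\mathcal G$ and $\omega_T':=\theta_iZ'\in\mathcal G'$. We obtain an isometry $J_T$ from a closed piece of the range of $\omega_T'$ onto a closed piece of the range of $\omega_T$. Both pieces cover the times $[-\sqrt T,\sqrt T]$, and $J_T^{-1}(0)\in\Gamma_1(\omega_T')$.

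Along a subsequence, $\omega_T\to\omega\in\mathcal G$ and $\omega_T'\to\omega'\in\mathcal G'$. By (P1), the sets $\Gamma_k$ converge in the Hausdorff metric for every $k$. For fixed $k$, the sets $J_T\Gamma_k(\omega_T')$ are uniformly bounded. As $v(t)\to\pm\infty$, they lie in $\Gamma_{k'}(\omega_T)$ for some fixed $k'$ and all large $T$. A diagonal argument over a countable dense subset of $\Gamma(\omega')$ now gives a distance-preserving $J:\Gamma(\omega')\to\Gamma(\omega)$. It satisfies $J_Ty_T\to Jy$ whenever $y_T\to y\in\Gamma(\omega')$. If $V'\not\equiv0$, the same confinement holds for $J_T^{-1}$, so $J$ is onto.

\medskip\noindent{\sc Step 3: The isometry preserves the two components.}
For $\Gamma\subset\X$, let $E(\Gamma)$ be the closed span of the vectors $\iota y-\iota y'$ with $y,y'\in\Gamma$. Put
\[
E_\infty(\Gamma):=\bigcap_{r>0}E\big(\{y\in\Gamma:\varrho(y,0)>r\}\big).
\]
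By polarisation, $J$ induces a linear isometry $U:E(\Gamma(\omega'))\to E(\Gamma(\omega))$. It maps $E_\infty(\Gamma(\omega'))$ into $E_\infty(\Gamma(\omega))$, and onto it if $J$ is onto. We claim that
\begin{equation}\label{eq:tail}
E_\infty(\Gamma(\omega))=H_L\oplus0,\qquad E_\infty(\Gamma(\omega'))=H_{L'}\oplus0 .
\end{equation}

The argument is the same for both paths. Let $(x,w)$ be in the support of $Z(1)$. By (P2), there are $k_1<k_2<\cdots$ with $\varrho(\omega(k_j),0)\to\infty$ and $\omega(k_j+1)-\omega(k_j)\to(x,w)$. The $L^2$-components of $\iota\omega(k_j+1)-\iota\omega(k_j)$ are bounded and orthogonal, so these vectors converge weakly to $x\oplus0$. This proves the inclusion $\supset$.

The opposite inclusion is clear if $v\equiv0$. Otherwise, for each $a>0$, all sufficiently distant points of the range have second coordinate outside $[-a,a]$. Thus the $L^2$-component of a vector in $E_\infty$ is constant on every $[-a,a]$, and so is zero. This proves \eqref{eq:tail}.

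If $V'\equiv0$, then $E(\Gamma(\omega'))=E_\infty(\Gamma(\omega'))$ is mapped into $H_L\oplus0$. Hence the second coordinate is constant on $J\Gamma(\omega')$, and this set is bounded by (P1). This contradicts (P2) for $\omega'$. So $V'\not\equiv0$ and $J$ is onto.

Now $U$ restricts to an isometry $O$ of $H_{L'}$ onto $H_L$, and it preserves orthogonality to these subspaces. Consequently $J$ preserves the distances between second coordinates, and
\[
J(x,w)=(Ox,\pm w)+\text{const}.
\]
In the case of the minus sign, replace $\omega$ by its reversal and $O$ by $-O$. After replacing $L'$ by $OL'$, we have typical paths of $Z$ and $Z'$ whose ranges are translates of each other.

\medskip\noindent{\sc Step 4: Recovering the law.}
We show that $Z'$ has the law of $Z(c\,\cdot)$ for some $c>0$. The jumps of $v$ correspond to the gaps in the projection of $\Gamma(\omega)$ onto the second coordinate. So either both $V$ and $V'$ are linear, or both have jumps.

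In the first case $\Gamma(\omega)$ is the closed graph of $a\mapsto\ell(a/\beta)$. By (P3), $Z(1/\beta)$ and $Z'(1/\beta')$ have the same law, as required.

In the second case, fix a rational $\eps$ for which (P4) applies to both processes. The sets $\Lambda_k$ are the parts of $\Gamma(\omega)$ between consecutive gaps longer than $\eps$. The sequences $(\Xi_k)$ of the two paths therefore agree up to a shift of the index, and both processes have the same $\Pi$.

Let $Y$ be $Z$ with those jumps removed whose second coordinate exceeds $\eps$, and let $\xi$ have the law of a removed jump. Let $\zeta$ be exponential with rate $q$, let $K$ be the closure of $Y([0,\zeta])$, and let $K'$ be a copy of $K$. Take $Y,\zeta,\xi,K'$ independent. Then $\Pi$ is the law of
\[
\big(\diam K,\ \xi+K'+(Y(\zeta)-K)\big).
\]
For $\delta>0$, the event $\{\diam K<\delta\}$ has positive probability and is independent of $(\xi,K')$. On it, $Y(\zeta)-K$ is within $\delta$ of $\{0\}$. Conditioning on this event and letting $\delta\downarrow0$ shows that $\Pi$ determines the law of $\xi+K'$. Conditioning in the same way on $\diam(\xi+K')<\delta$ gives the law of $\xi$.

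Let $u$ be a continuous linear functional on $\ell^2\times\R$, and put $M^+:=\max u(K')\ge0$ and $M^-:=\min u(K')\le0$. We know the laws of $u(\xi)$ and of the independent sums $u(\xi)+M^\pm$. This gives the characteristic functions of $M^\pm$ near the origin. They extend analytically to a half-plane, continuously up to the real line. By the reflection principle, they are therefore determined everywhere.

Define $\psi_Y$ by $\E e^{\ii u(Y(t))}=e^{-t\psi_Y(u)}$, and $\psi_Z$ likewise. The Wiener--Hopf factorisation \cite[Section~45]{Sato} states that
\[
\frac{q}{q+\psi_Y(u)}=\E e^{\ii M^+}\,\E e^{\ii M^-}.
\]
Hence $\Pi$ determines $\psi_Y/q$, and with it $\psi_Z(u)/q=\psi_Y(u)/q+1-\E e^{\ii u(\xi)}$. So $\psi_{Z'}=c\psi_Z$ for some $c>0$.

It remains to see that $c=1$. By hypothesis, $\cR_Z(T)$ and $\cR_Z(cT)$ have the same law for some $T>0$. For $T_1<T_2$ we have $\diam\cR_Z(T_1)\le\diam\cR_Z(T_2)$, with strict inequality with positive probability. This is clear if $Z$ is deterministic. Otherwise it holds because $Z(T_2)-Z(T_1)$ has unbounded support and is independent of $\cR_Z(T_1)$. Thus $c=1$.
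\end{proof}

\section{Appendix}
\subsection{A dimension-free maximal inequality}

\begin{lemma}\label{lem:max}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ square-integrable vectors in $\ell^2$ with mean $\mu$ and covariance $\Sigma$. Then
\[
\E\max_{0\le j\le k\le N}\Big|\,\Big\|\sum_{j<i\le k}\xi_i\Big\|^2-\sum_{j<i\le k}\|\xi_i\|^2\Big|\le68N\|\Sigma\|_{\HS}+8N\|\mu\|\sqrt{N\tr\Sigma}+N^2\|\mu\|^2 .
\]
\end{lemma}
\begin{proof}
Put $Y_i:=\xi_i-\mu$, $U_k:=Y_1+\cdots+Y_k$ and $D(j,k):=\sum_{j<i<i'\le k}\langle Y_i,Y_{i'}\rangle$. The expression under the absolute value equals
\[
2D(j,k)+2(k-j-1)\langle\mu,U_k-U_j\rangle+(k-j)(k-j-1)\|\mu\|^2 .
\]
Doob's inequality gives $\E\max_{k\le N}\|U_k\|\le2\sqrt{N\tr\Sigma}$, which accounts for the last two terms of the bound. It now suffices to prove that $\E\max|D(j,k)|\le17N\|\Sigma\|_{\HS}$ when $N$ is a power of $2$. Write
\[
D(j,k)=D(0,k)-D(0,j)-\langle U_j,U_k-U_j\rangle .
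\]
The martingale $D(0,\cdot)$ satisfies $\E D(0,N)^2=\binom N2\|\Sigma\|_{\HS}^2$. Hence $\E\max_k|D(0,k)|\le\sqrt2N\|\Sigma\|_{\HS}$.

Let $B\subset\{1,\ldots,N\}$ be a dyadic block of level $l$, so of length $N2^{-l}\ge2$. Let $M_B$ be the maximum of $|\langle\sum_{i\in I}Y_i,\sum_{i\in I'}Y_i\rangle|$ over initial segments $I$ of the left half and $I'$ of the right half of $B$. Applying Doob's inequality to each half in turn gives $\E M_B^2\le16(N2^{-l-1})^2\|\Sigma\|_{\HS}^2$. There are $2^l$ blocks of level $l$, so
\[
\E\max_{B\text{ of level }l}M_B\le2N2^{-l/2}\|\Sigma\|_{\HS}.
\]
In $\langle U_j,U_k-U_j\rangle=\sum_{i\le j<i'\le k}\langle Y_i,Y_{i'}\rangle$, group the pairs $(i,i')$ according to the smallest dyadic block containing both indices. That block contains $j$, so at most one block $B$ of each level contributes, and its contribution has modulus at most $2M_B$. Summing over $l$ gives the constant $2\sqrt2+4/(1-2^{-1/2})<17$.
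\end{proof}

\end{document}
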